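\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\Om}{\Omega}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\g}{\boldsymbol{g}}
\newcommand{\h}{\boldsymbol{h}}
\newcommand{\ii}{\boldsymbol{i}}
\newcommand{\Sp}{S\!p}
\newcommand{\hX}{\widehat{X}}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\bpf}{bpf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Hom}{Hom}
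\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{Invariants of mixed quiver settings\\ by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Lopatin's theorem on generators for the invariants of a quiver under a product of classical groups over an infinite field. The invariants are shown to be spanned by pfaffians of block matrices, and these pfaffians are reduced to the generators by elementary row and column operations. No earlier description of invariants of vectors, matrices or quivers is used. We also show that the theorem as originally stated fails for symplectic groups in characteristic $2$. The same proof gives a correct generating system in that case.
\end{abstract}

\section{Introduction}

Throughout, $K$ is an infinite field. Its characteristic is unrestricted unless we say otherwise.

A representation of a quiver attaches a vector space to each vertex and a linear mapping to each arrow. A product of general linear groups acts on representations by changes of bases. In a \emph{mixed quiver setting} any of the groups $GL$, $SL$, $O$, $SO$, $\Sp$ may act at a vertex, two vertices may carry mutually dual spaces, and the matrices on the arrows may be subject to symmetry conditions. The main theorem of Lopatin's paper~\cite{Lop} says that the invariants are generated by coefficients of characteristic polynomials along closed paths and by certain partial linearizations of the pfaffian. The proof in~\cite{Lop} passes through a chain of auxiliary quivers and rests on two other papers: the description of semi-invariants in~\cite{LZ} and the decomposition formula of~\cite{Lop_bplp}.

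The proof given here needs none of this. It has three steps.
\begin{enumerate}
\item[1.] The invariants of several bilinear forms under a product of special linear groups are spanned by pfaffians of block matrices that are linear in the forms. This follows by lifting highest weight vectors to an exterior power.

\item[2.] Up to conditions on determinants, the group of a mixed quiver setting is the stabilizer of a collection of bilinear forms. Hence its invariants are spanned by pfaffians $\pf(C+Z-Z^t)$ with a constant block matrix $C$. The normal form of a generic $C$ pairs off most of the block columns. The numbers of unpaired columns obey exactly the restrictions that appear in Lopatin's theorem.

\item[3.] Gaussian elimination removes the paired columns. Each elementary operation multiplies the pfaffian by $1$ or by a value of a characteristic polynomial along a closed path.
\end{enumerate}
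Besides linear algebra, we use textbook facts on good filtrations and orbit maps, and Pieri's rule.

Theorem~\ref{theo_main} below is the main theorem of~\cite{Lop} with one case left out, namely a symplectic vertex in characteristic $2$. This case cannot be included, because the statement is false there (Example~\ref{ex_char2}). Theorem~\ref{theo_char2} gives generators in that case, so all mixed quiver settings are covered.

Section~\ref{section_quivers} contains the definitions and a review of earlier work, and Section~\ref{section_prelim} introduces block matrices and tableaux. The results are stated in Section~\ref{section_generators}. In Section~\ref{section_action} we check that the proposed generators are invariants. The three steps occupy Sections~\ref{section_SL},~\ref{section_reduction} and~\ref{section_elimination}, and they are put together in Section~\ref{section_proof}.

\section{Generalized representations of quivers}\label{section_quivers}

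\subsection{Definitions}

We write $E=E(n)$ for the identity matrix and, for even $n$, put $J=J(n)=\left(\begin{smallmatrix}0&E\\-E&0\end{smallmatrix}\right)$. A matrix $A$ is \emph{alternating} if $A^t=-A$ and its diagonal is zero.

Let $\Q$ be a quiver with vertex set $\Q_0=\{1,\ldots,l\}$ and finite arrow set $\Q_1$. An arrow $\al$ has head $\al'$ and tail $\al''$. A \emph{mixed quiver setting} $(\Q,\n,\g,\h,\ii)$ consists of $\Q$ and the following data.
\begin{enumerate}
\item[a)] Each vertex $v$ has a dimension $\n_v\geq1$ and a symbol $\g_v$ from the list $GL$, $SL$, $O$, $SO$, $\Sp$. If $\g_v=\Sp$, then $\n_v$ is even and $v$ is called \emph{symplectic}. If $O$ or $SO$ occurs, then $\Char K\neq2$.

\item[b)] An involution $\ii$ of $\Q_0$ preserves $\n$ and $\g$. Its fixed points are exactly the vertices with $\g_v\in\{O,SO,\Sp\}$.

\item[c)] Each arrow $\al$ has a symbol $\h_\al$. Either $\h_\al=M$, or $\ii(\al'')=\al'$ and $\h_\al$ is $L^{\pm}$ (if $\al'$ is symplectic) or $S^{\pm}$ (if it is not).
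\end{enumerate}
As in the main theorem of~\cite{Lop}, vertices with $\g_v\in\{GL,SL\}$ are not fixed by $\ii$. This can always be arranged by adding isolated vertices. The equality $\g_{\ii(v)}=\g_v$ is tacit in~\cite{Lop}.

Put $B_v=J(\n_v)$ for a symplectic vertex and $B_v=E(\n_v)$ for any other. Let $GL(\n)=\prod_v GL(\n_v)$ and $SL(\n)=\prod_v SL(\n_v)$. The group of the setting is
$$G=\{g\in GL(\n)\mid g_vB_vg_{\ii(v)}^t=B_v\text{ for all }v,\ \det g_v=1\text{ if }\g_v\in\{SL,SO\}\}.$$
The space of representations is $H=\bigoplus_{\al\in\Q_1}H_\al$. Here $H_\al=K^{\n_{\al'}\times\n_{\al''}}$ if $\h_\al=M$. Otherwise $H_\al$ consists of the matrices $A$ with $(AB_{\al''})^t=\pm AB_{\al''}$, the sign being that of $\h_\al$. In characteristic $2$ the two signs therefore define the same space, as they do in~\cite{Lop}. The action is $(g\cdot h)_\al=g_{\al'}h_\al g_{\al''}^{-1}$. We denote by $X_\al$ the generic matrix of $H_\al$, whose entries lie in $K[H]$.

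The \emph{double} quiver $\Q^D$ is obtained by adding, for each $\al$ with $\h_\al=M$, an arrow $\al^t$ with head $\ii(\al'')$ and tail $\ii(\al')$. We put
$$X_{\al^t}=B_{\al''}X_\al^tB_{\al'}.$$
Thus the substitution denoted by $\Phi^D$ in~\cite{Lop} is built into our notation. A \emph{path} is a word $\be=\be_1\cdots\be_r$ in arrows of $\Q^D$ with $r\geq1$ and $\be_j'=\be_{j+1}''$ for all $j<r$. It has head $\be'=\be_r'$ and tail $\be''=\be_1''$, and it is \emph{closed} if $\be'=\be''$. We set
$$X_\be=X_{\be_r}\cdots X_{\be_1},\qquad \hX_\be=X_\be B_{\be''},$$
and call the pair of vertices $(\be',\ii(\be''))$ the \emph{type} of $\be$.

\subsection{Known results}

In characteristic zero, invariants of several matrices were described by Sibirskii~\cite{Sibirskii} and Procesi~\cite{Procesi}, and invariants of quivers by Le Bruyn and Procesi~\cite{LBP}. Donkin~\cite{Donkin92,Donkin94} treated general linear groups in all characteristics by means of good filtrations. Zubkov~\cite{Zubkov99,Zubkov05} brought in orthogonal and symplectic groups through Frobenius reciprocity. Our Lemma~\ref{lemma_transfer} is a form of the same transfer principle (see also~\cite{Grosshans,Lop}).

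Semi-invariants of quivers are spanned by determinants, as was shown by Derksen and Weyman~\cite{DW}, Domokos and Zubkov~\cite{DZ}, and Schofield and Van den Bergh~\cite{SVdB}. The results closest to our Theorem~\ref{theo_forms} are those of Lopatin and Zubkov~\cite{LZ} on mixed representations, and of Aragona~\cite{Aragona} and Sam~\cite{Sam} on pfaffian semi-invariants of symmetric quivers. In positive characteristic Sam's proof relies on the theorem of~\cite{Lop}. The idea of lifting invariants to products of exterior powers is present in~\cite{DZ,LZ}, where it is carried out with the filtrations of Akin, Buchsbaum and Weyman~\cite{ABW}. We replace these filtrations by the classical description of highest weight vectors as products of minors and pfaffians (cf.~\cite{Howe}). Lemma~\ref{lemma_exterior} is a known consequence of the skew Cauchy formula of~\cite{ABW}, and we prove it directly.

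The decomposition formula of~\cite{Lop_bplp} extends Amitsur's formula~\cite{Amitsur} for the characteristic polynomial of a sum. Lemma~\ref{lemma_elimination} takes its place. It gives no explicit formula, and none is needed. It is akin to the derivation of Amitsur's formula from a factorization of noncommutative power series by Reutenauer and Sch\"utzenberger~\cite{RS}.

\section{Preliminaries}\label{section_prelim}

\subsection{Notations}

For an $n\times n$ matrix $A$ define $\si_k(A)$ by $\det(E+xA)=1+\sum_{k=1}^n\si_k(A)x^k$. The pfaffian of an alternating matrix $A$ satisfies $\pf(UAU^t)=\det(U)\pf(A)$. It is $0$ for matrices of odd size and $1$ for the empty matrix.

A \emph{weight} is a vector $\un{w}=(w_v)_{v\in\Q_0}$ of non-negative integers. Choose a list of vertices $v_1,\ldots,v_m$ in which each $v$ occurs $w_v$ times. The order of the list affects only signs. We call the indices $1,\ldots,m$ \emph{columns}, and say that the column $p$ lies at the vertex $v_p$. A \emph{block matrix of weight} $\un{w}$ is a matrix with $m\times m$ blocks whose block in position $(p,q)$ has size $\n_{v_p}\times\n_{v_q}$. For $g\in GL(\n)$ put $g_{\un{w}}=\diag(g_{v_1},\ldots,g_{v_m})$.

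We use three kinds of block matrices.
\begin{enumerate}
\item[$\bullet$] A \emph{term} has a block $\la\hX_\be$ in one position $(p,q)$ and zeros elsewhere, where $\la\in K$ and $\be$ is a path of type $(v_p,v_q)$. Its \emph{degree} is the length of $\be$.

\item[$\bullet$] A \emph{path matrix} is a finite sum of terms.

\item[$\bullet$] A \emph{frame} is an alternating matrix $C$ with blocks $C_{pq}=c_{pq}B_{v_p}$ if $v_q=\ii(v_p)$, where $c_{pq}\in K$, and $C_{pq}=0$ otherwise.
\end{enumerate}
We write $J_{\un{w}}$ for the block diagonal frame that has $J$ in the columns at symplectic vertices and zeros elsewhere.

\subsection{Pfaffians and tableaux with substitutions}

We recall the generators introduced in~\cite{Lop_bplp,Lop}. Give the column $p$ cells numbered $1,\ldots,\n_{v_p}$. A \emph{tableau} $T$ of weight $\un{w}$ is a partition of all cells into ordered pairs, called arrows. An arrow $a$ goes from the cell ${}''a$ of the column $a''$ to the cell ${}'a$ of the column $a'$, and it has a label $\varphi(a)\in\{1,\ldots,s\}$. The label $j$ is used $k_j\geq1$ times, and all arrows with this label go from one column $p_j$ to one column $q_j$. For matrices $Y_j$ of size $\n_{v_{p_j}}\times\n_{v_{q_j}}$ put
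$$\bpf_T(Y_1,\ldots,Y_s)=\frac{1}{k_1!\cdots k_s!}\sum_{\pi_1,\ldots,\pi_m}\ \prod_{p=1}^m\sgn(\pi_p)\prod_{a\in T}(Y_{\varphi(a)})_{\pi_{a''}({}''a),\,\pi_{a'}({}'a)},$$
where $\pi_p$ runs over the permutations of the cells of the column $p$. The next lemma (cf.~\cite{Lop_bplp}) shows that this polynomial has integer coefficients, so it is defined over $K$. We call $(T,(Y_1,\ldots,Y_s))$ a \emph{path tableau with substitution} if each $Y_j$ equals $X_\be$ for some path $\be$ of type $(v_{p_j},v_{q_j})$.

\begin{lemma}\label{lemma_bpf}
Let $Z_j$ have the block $Y_j$ in position $(p_j,q_j)$ and zeros elsewhere, and let $k_1,\ldots,k_s\geq1$. The coefficient of $x_1^{k_1}\cdots x_s^{k_s}$ in $\pf\bigl(\sum_jx_j(Z_j-Z_j^t)\bigr)$ is $\pm\bpf_T(Y_1,\ldots,Y_s)$ for any tableau $T$ with the data $p_j,q_j,k_j$. It is zero if there is no such tableau.
\end{lemma}
\begin{proof}
We may work over $\mathbb{Q}$ with indeterminate entries. Take the exterior algebra with a generator $e_{p,i}$ for each cell, and put $\omega_j=\sum_{i,i'}(Y_j)_{ii'}\,e_{p_j,i}\wedge e_{q_j,i'}$. The pfaffian is the coefficient of the top form in $\exp(\sum_jx_j\omega_j)$. So we need the coefficient of the top form in $\prod_j\omega_j^{k_j}/k_j!$. It vanishes unless every column $p$ occurs exactly $\n_{v_p}$ times among the ends $p_j,q_j$, counted with multiplicities $k_j$. This is the condition for $T$ to exist. When it holds, expanding the product gives the sum that defines $\bpf_T$, up to a common sign.
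\end{proof}

\section{Generators}\label{section_generators}

\subsection{Main results}

\begin{theo}[Lopatin]\label{theo_main}
Consider a mixed quiver setting, and assume that $\Char K\neq2$ or that no vertex is symplectic. Then the algebra $K[H]^G$ is generated by
\begin{enumerate}
\item[1.] the elements $\si_k(X_\be)$, where $\be$ is a closed path in $\Q^D$ and $1\leq k\leq\n_{\be'}$;

\item[2.] the elements $\bpf_T(Y_1,\ldots,Y_s)$ for the path tableaux with substitutions whose weight $\un{w}$ satisfies the conditions
\begin{enumerate}
\item[a)] $w_v=0$ if $\g_v\in\{GL,O\}$;
\item[b)] $w_v=0$ or $w_{\ii(v)}=0$ if $\g_v=SL$;
\item[c)] $w_v\leq1$ if $\g_v=SO$;
\item[d)] $w_v=0$ if $\g_v=\Sp$.
\end{enumerate}
\end{enumerate}
\end{theo}

The excluded case requires one column at each symplectic vertex.

\begin{theo}\label{theo_char2}
For every mixed quiver setting, the algebra $K[H]^G$ is generated by the elements $\si_k(X_\be)$ for closed paths $\be$ and by the coefficients of the polynomials
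\begin{equation}\label{eq_generators}
\pf\Bigl(J_{\un{w}}+\sum_{j=1}^s x_j(Z_j-Z_j^t)\Bigr)\in K[H][x_1,\ldots,x_s].
\end{equation}
Here $Z_1,\ldots,Z_s$ are terms of a weight $\un{w}$ that satisfies \textup{a), b), c)} and
\begin{enumerate}
\item[d$'$)] $w_v=1$ if $\g_v=\Sp$.
\end{enumerate}
In the terms $Z_j$ it suffices to take $\la=1$.
\end{theo}

If d) holds instead of d$'$), then $J_{\un{w}}=0$ and $\hX_\be=X_\be$ in every term. By Lemma~\ref{lemma_bpf}, the non-zero coefficients of~\eqref{eq_generators} are then, up to sign, exactly the non-zero elements in part~2 of Theorem~\ref{theo_main}. So the two theorems differ only in the choice between d) and d$'$), and we prove them together.

\subsection{Invariants of several matrices}

A quiver with one vertex and $d$ loops gives the following special case. For $GL(n)$ one adds an isolated dual vertex.

\begin{cor}
Let $G$ act on $d$-tuples of $n\times n$ matrices by conjugation. Let $Y,Y_j$ range over the words in $X_1,\ldots,X_d$, where the letters $X_i^t$ are also allowed for $O(n)$ and $SO(n)$, and the letters $JX_i^tJ$ for $\Sp(n)$. The elements $\si_k(Y)$ generate the invariants of $GL(n)$, of $O(n)$, of $SO(n)$ for odd $n$, and of $\Sp(n)$ for $\Char K\neq2$. In the remaining cases it suffices to add the coefficients of
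\begin{enumerate}
\item[a)] $\pf\bigl(\sum_jx_j(Y_j-Y_j^t)\bigr)$ for $SO(n)$ with even $n$;
\item[b)] $\pf\bigl(J+\sum_jx_j(Y_jJ-(Y_jJ)^t)\bigr)$ for $\Sp(n)$ in characteristic $2$.
\end{enumerate}
\end{cor}

\begin{example}\label{ex_char2}
Let $\Char K=2$ and let $\Sp(4)$ act on one matrix $X$ by conjugation. Put $X^*=JX^tJ$. The matrix $XJX^t$ is alternating, and the substitution $X\mapsto gXg^{-1}$ turns $J+xXJX^t$ into $g(J+xXJX^t)g^t$. So the coefficient $f$ of $x$ in $\pf(J+xXJX^t)$ is an invariant of degree $2$. For $X=\diag(a,b,c,d)$ we have
$$f=ac+bd,\qquad X^*=\diag(c,d,a,b),\qquad \tr(XX^*)=2(ac+bd)=0.$$
The elements of degree at most $2$ listed in Theorem~\ref{theo_main} are the traces of $X$, $X^*$, $X^2$, $(X^*)^2$, $XX^*$, $X^*X$, together with $\si_2(X)$ and $\si_2(X^*)$. On diagonal matrices all of them are symmetric in $a,b,c,d$, whereas $f$ is not. Hence $f$ is not in the algebra generated by the listed elements.

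So Theorem~1 and Corollary~2(e) of~\cite{Lop} fail in characteristic $2$. The same applies to the description of symplectic matrix invariants that is attributed to~\cite{Zubkov99} in~\cite[Section~3.1]{LZ_survey}.
\end{example}

\section{Action of the group on path matrices}\label{section_action}

The relations $g_vB_vg_{\ii(v)}^t=B_v$ and $B_v^t=B_v^{-1}=\pm B_v$ give, first for arrows and then for all paths,
\begin{equation}\label{eq_equivariance}
X_\be(g\cdot h)=g_{\be'}X_\be(h)g_{\be''}^{-1},\qquad
\hX_\be(g\cdot h)=g_{\be'}\hX_\be(h)g_{\ii(\be'')}^t\qquad(g\in G).
\end{equation}
Put $(\al^t)^t=\al$, and put $\al^t=\al$ if $\h_\al\neq M$. Then $X_{\ga^t}=\pm B_{\ga''}X_\ga^tB_{\ga'}$ for every arrow $\ga$ of $\Q^D$. Multiplying these equalities, we get $\hX_{\be^t}=\pm\hX_\be^t$ for the path $\be^t=\be_r^t\cdots\be_1^t$, whose type is that of $\be$ reversed. Thus \emph{the transpose of a term is a term of the same degree}.

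\begin{lemma}\label{lemma_invariants}
Let $C$ be a frame and $Z$ a path matrix, both of weight $\un{w}$. Then $f=\pf(C+Z-Z^t)$ satisfies
$$f(g\cdot h)=\prod_{v\in\Q_0}\det(g_v)^{w_v}\,f(h)\qquad(g\in G).$$
The elements listed in Theorems~\ref{theo_main} and~\ref{theo_char2} are homogeneous invariants.
\end{lemma}
\begin{proof}
We have $C=g_{\un{w}}Cg_{\un{w}}^t$, and $Z(g\cdot h)=g_{\un{w}}Z(h)g_{\un{w}}^t$ by~\eqref{eq_equivariance}. This proves the formula. Under condition~a) the product of determinants is $1$. Hence~\eqref{eq_generators} is invariant for all values of the $x_j$ in $K$, and so are its coefficients. The elements $\si_k(X_\be)$ are invariant by~\eqref{eq_equivariance}. Homogeneity is clear, since the entries of $X_\be$ are homogeneous.
\end{proof}

In Sections~\ref{section_SL}--\ref{section_elimination} the field $K$ is algebraically closed.

\section{$SL$-invariants of bilinear forms}\label{section_SL}

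A \emph{space of forms} is a finite direct sum $\HH=\bigoplus_e\HH_e$ in which each summand has a \emph{type} $(u,v)\in\Q_0\times\Q_0$. The summand $\HH_e$ consists of all $\n_u\times\n_v$ matrices or, if $u=v$, it may instead consist of all symmetric or of all alternating matrices. The group $GL(\n)$ acts on it by $y\mapsto g_uyg_v^t$. Let $Y_e$ be the generic matrix of $\HH_e$. We assign the type $(u,v)$ to $Y_e$ and the type $(v,u)$ to $Y_e^t$.

A \emph{pencil} is an alternating block matrix $\Om$, of some weight $\un{w}$, whose block in each position $(p,q)$ is a linear combination of those $Y_e$ and $Y_e^t$ that have type $(v_p,v_q)$. Since $\Om(g\cdot y)=g_{\un{w}}\Om(y)g_{\un{w}}^t$, the pfaffian of a pencil is an $SL(\n)$-invariant.

\begin{theo}\label{theo_forms}
The algebra $K[\HH]^{SL(\n)}$ is spanned by pfaffians of pencils.
\end{theo}

\subsection{Good filtrations}

Let $\Gamma$ be a product of general and special linear groups, and let $P$ be a Borel subgroup, whose roots we take to be positive. For a dominant weight $\la$, let $\Delta(\la)$ be the Weyl module and $\nabla(\la)$ the induced module. A finite dimensional rational module $M$ is \emph{good} if it has a filtration with factors of the form $\nabla(\la)$. We use the following facts from Part~II of~\cite{Jantzen}.
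\begin{enumerate}
\item[(F1)] $\Hom_\Gamma(\Delta(\la),M)$ is naturally the space of $P$-eigenvectors of weight $\la$ in $M$ (II.2.13).

\item[(F2)] $M$ is good if and only if $\Ext^1_\Gamma(\Delta(\la),M)=0$ for all dominant $\la$. In that case $H^1(\Gamma,M)=0$, and $\dim M^\Gamma$ is the coefficient of the trivial character in the expansion of the character of $M$ in Weyl characters (II.4.16).

\item[(F3)] A tensor product of good modules is good (II.4.21).
\end{enumerate}
Recall also that exterior powers of the natural module of $GL(n)$ and of its dual are induced modules, that induced modules of $GL(n)$ restrict to induced modules of $SL(n)$, and that the induced modules of a direct product are the outer tensor products of those of the factors.

\begin{lemma}\label{lemma_exterior}
Let $V$ be the natural module of $SL(n)$ or its dual, with standard basis $e_1,\ldots,e_n$. Then $\bigwedge(V\otimes K^w)^{SL(n)}$ is spanned by the vectors
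$$\theta(R)=\bigwedge_{i=1}^n\bigwedge_{j=1}^k(e_i\otimes R_j),$$
where $k\geq0$ and $R$ is a $k\times w$ matrix over $K$ with rows $R_1,\ldots,R_k$.
\end{lemma}
\begin{proof}
The automorphism $g\mapsto(g^{-1})^t$ reduces the claim to the natural module. The vector $\theta(R)$ is zero or spans the top exterior power of the submodule $V\otimes\langle R_1,\ldots,R_k\rangle$, so it is invariant.

The module $\bigwedge(V\otimes K^w)=(\bigwedge V)^{\otimes w}$ is good by (F3). By (F2) and Pieri's rule~\cite[I.5]{Macdonald}, it has invariants only in degrees $nk$. Their dimension in degree $nk$ is the number of ways to build a rectangle with $n$ rows and $k$ columns from $w$ successive, possibly empty, vertical strips. After transposition, this is the number $\nu$ of semistandard Young tableaux with $k$ rows, $n$ columns and entries in $\{1,\ldots,w\}$.

The coordinates of $\theta(R)$ are the products of $n$ minors of $R$ of order $k$. So the span of the vectors $\theta(R)$ has the same dimension as the span of these products, viewed as polynomials in $R$. For a semistandard tableau, multiply the $n$ minors indexed by its columns. In the lexicographic order the leading monomial is the product of their main diagonals. It records the content of each row of the tableau, and hence the tableau. So this dimension is at least $\nu$.
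\end{proof}

\subsection{Proof of Theorem~\ref{theo_forms}}

Fix a degree $d$. Put $\Om_e=Y_e$ if $\HH_e$ consists of alternating matrices, and
$$\Om_e=\begin{pmatrix}0&Y_e\\-Y_e^t&0\end{pmatrix}$$
otherwise. Let $\Om$ be the block diagonal pencil made of $d$ copies of each $\Om_e$, and let $\un{w}$ be its weight. Let $W$ be the space of row vectors of the same size as $\Om$, on which $g$ acts by $\xi\mapsto\xi g_{\un{w}}^{-1}$. Define
$$\Phi:\textstyle\bigwedge^{2d}W\to K[\HH]_d,\qquad \xi_1\wedge\cdots\wedge\xi_{2d}\mapsto\pf(\Xi\,\Om\,\Xi^t),$$
where $\Xi$ is the matrix with rows $\xi_1,\ldots,\xi_{2d}$. This is well defined, because the pfaffian is multilinear and alternating in these rows.

A wedge of standard basis vectors goes to the pfaffian of a principal submatrix of $\Om$. Every minor of a non-alternating $Y_e$ is, up to sign, the pfaffian of a principal submatrix of $\Om_e$. So is every off-diagonal entry of an alternating $Y_e$. Using different copies of the $\Om_e$ for different factors, we obtain every monomial of degree $d$. Thus $\Phi$ is surjective.

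The mapping $\Phi$ is equivariant for a larger group $\Gamma=\prod_e\Gamma_e$, in which every form has its own factor. For a summand of type $(u,v)$ we take $\Gamma_e=GL(\n_u)\times GL(\n_v)$ if $\HH_e$ consists of all matrices, and $\Gamma_e=GL(\n_v)$ otherwise. This factor acts on $\HH_e$ and on the blocks of $W$ that belong to the copies of $\Om_e$. The group $SL(\n)$ acts through the diagonal homomorphism $SL(\n)\to\Gamma$. Let $P\subset\Gamma$ consist of the lower triangular matrices.

We claim that \emph{every $P$-eigenvector in $K[\HH]_d$ is the image of a $P$-eigenvector}. Let $\de_{e,i}$ be the leading principal minor of order $i$ of $Y_e$ or, for alternating $Y_e$, the pfaffian of the leading principal submatrix of order $2i$. These polynomials are irreducible. Indeed, $\de_{e,i}$ has degree one in its last variable, with coefficient $\de_{e,i-1}$, which is irreducible (or $1$) by induction and does not divide $\de_{e,i}$. By Gaussian elimination, the points at which no $\de_{e,i}$ vanishes form one dense $P$-orbit in $\HH$. A non-zero eigenvector has no zeros on this orbit, so it is a scalar multiple of a monomial in the $\de_{e,i}$. Such a monomial of degree $d$ is, up to sign, the image of a wedge that takes an initial segment of the standard basis from each block of $W$. This wedge is a $P$-eigenvector, and the claim is proved.

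The $\Gamma$-module $\bigwedge^{2d}W$ is a direct sum of tensor products of exterior powers of dual natural modules, so it is good. By (F2) we have an exact sequence
$$\Hom_\Gamma(\Delta(\la),\textstyle\bigwedge^{2d}W)\to\Hom_\Gamma(\Delta(\la),K[\HH]_d)\to\Ext^1_\Gamma(\Delta(\la),\ker\Phi)\to0.$$
The first mapping is surjective by the claim and (F1). Hence $\ker\Phi$ is a good $\Gamma$-module. An induced module of $\Gamma$ becomes a tensor product of induced modules of $SL(\n)$, so $\ker\Phi$ is also a good $SL(\n)$-module by (F3). Therefore $H^1(SL(\n),\ker\Phi)=0$, and $\Phi$ is surjective on $SL(\n)$-invariants.

Finally, $W=\bigoplus_v V_v\otimes K^{w_v}$, where $V_v$ is the dual natural module of $SL(\n_v)$. Apply Lemma~\ref{lemma_exterior} at each vertex. It shows that the invariants in $\bigwedge^{2d}W$ are spanned by the wedges of the rows of matrices
\begin{equation}\label{eq_Xi}
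\Xi=\bigoplus_{v\in\Q_0}R_v\otimes E(\n_v),\qquad R_v\in K^{k_v\times w_v},
\end{equation}
with $\sum_vk_v\n_v=2d$. The image of such a wedge is $\pf(\Xi\,\Om\,\Xi^t)$, and $\Xi\,\Om\,\Xi^t$ is a pencil of weight $(k_v)$. \qed

\section{Reduction}\label{section_reduction}

The matrices $\hX_\al$, $\al\in\Q_1$, identify $H$ with a space of forms. The summand $H_\al$ has the type of $\al$, and it is alternating only if $\h_\al\in\{S^-,L^-\}$ and $\Char K\neq2$. By~\eqref{eq_equivariance}, the resulting action of $GL(\n)$ on $H$ extends that of $G$.

Let $\BB$ be the space of forms with one summand of type $(v,\ii(v))$ for each $v\leq\ii(v)$. This summand consists of all matrices if $v<\ii(v)$, of symmetric matrices if $\g_v\in\{O,SO\}$, and of alternating matrices if $\g_v=\Sp$. The matrices $B_v$ form a point $B\in\BB$.

\begin{lemma}\label{lemma_transfer}
Every $f\in K[H]^G$ has the form $f(h)=F(h,B)$ for some $F\in K[H\oplus\BB]^{SL(\n)}$.
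\end{lemma}
\begin{proof}
Let $G_1$ be the stabilizer of $B$ in $GL(\n)$. Determinants identify $G_1/G$ with a product of copies of $K^*$ and $\{\pm1\}$, the latter only if $\Char K\neq2$. This group is diagonalizable. So we may assume that $f(z\cdot h)=\chi(z)f(h)$ for $z\in G_1$, where $\chi$ is a character of $GL(\n)$ of the form $\prod_v\det(g_v)^{m_v}$.

The orbit of $B$ is the open set $\mathcal{O}=\{b\in\BB\mid\prod_v\det b_v\neq0\}$. The differential of the orbit map is $\xi\mapsto(\xi_vB_v+B_v\xi_{\ii(v)}^t)_v$, and it maps onto $\BB$. An orbit map with surjective differential is a quotient by the stabilizer~\cite[6.7]{Borel}. Thus $K[\mathcal{O}]=K[GL(\n)]^{G_1}$.

The function $\chi(g)f(g^{-1}\cdot h)$ does not change when $g$ is replaced by $gz$ with $z\in G_1$. Hence
$$F(h,g\cdot B)=\chi(g)f(g^{-1}\cdot h)$$
defines an element of $K[H]\otimes K[\mathcal{O}]$. It is $SL(\n)$-invariant, and $F(h,B)=f(h)$. Multiplication by a large power of $\prod_v\det b_v$ preserves these two properties and makes $F$ a polynomial.
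\end{proof}

Call a frame $C$ \emph{normal} if the columns are divided into \emph{pairs} $\{q,\bar q\}$, with $q\neq\bar q$ and $v_{\bar q}=\ii(v_q)$, and \emph{free} columns, in such a way that the only non-zero blocks of $C$ are
$$C_{q\bar q}=\pm B_{v_q}\ \text{ for paired }q,\qquad C_{pp}=J\ \text{ for free }p\text{ with }\g_{v_p}=\Sp.$$
The \emph{free weight} $\un{u}$ of $C$ counts the free columns at each vertex. The part of $C$ in the free columns is $J_{\un{u}}$.

\begin{lemma}\label{lemma_normal}
The algebra $K[H]^G$ is spanned by the pfaffians $\pf(C+Z-Z^t)$, where $Z$ is a path matrix and $C$ is a normal frame whose free weight satisfies \textup{a), b), c), d$'$)}. Under the hypothesis of Theorem~\ref{theo_main}, the same is true with \textup{d)} in place of \textup{d$'$)}.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma_transfer} and Theorem~\ref{theo_forms}, an invariant is a linear combination of pfaffians of pencils on $H\oplus\BB$, evaluated at $B$. The $\BB$-part of such a pencil becomes a frame $C$. The $H$-part has the form $Z-Z^t$ for a path matrix $Z$. This is clear for the blocks off the diagonal. A diagonal block is alternating, so it is a linear combination of differences $\hX_\al-\hX_\al^t$ and of alternating matrices $\hX_\al$. The latter occur only if $\Char K\neq2$, and then $\hX_\al=\frac12(\hX_\al-\hX_\al^t)$.

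By Lemma~\ref{lemma_invariants} these pfaffians are eigenvectors of $G$. Eigenvectors with different characters are linearly independent, so we need only those with trivial character. For their weights this means that
\begin{equation}\label{eq_weight}
w_v=w_{\ii(v)}\ \text{ if }\g_v=GL,\qquad w_v\text{ is even if }\g_v=O.
\end{equation}
We may also add a column at a symplectic vertex, with diagonal block $J$ in $C$ and zeros elsewhere, since this changes the pfaffian at most by a sign. So we may assume that $w_v$ is odd at all symplectic vertices (to obtain d$'$)), or even at all of them (to obtain d)).

A frame of weight $\un{w}$ amounts to a collection of scalar matrices $c(v)=(c_{pq})$, one for each $v\leq\ii(v)$, where $v_p=v$ and $v_q=\ii(v)$. The matrix $c(v)$ is an arbitrary $w_v\times w_{\ii(v)}$ matrix if $v<\ii(v)$. It is alternating if $\g_v\in\{O,SO\}$ and symmetric if $\g_v=\Sp$. For fixed $Z$ the pfaffian depends polynomially on $C$, so it lies in the linear span of its values on any dense set of frames. Hence we may assume that every $c(v)$ has the largest possible rank.

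Now apply the congruence by a matrix~\eqref{eq_Xi} with $R_v\in GL(w_v)$. It multiplies the pfaffian by a non-zero scalar, takes path matrices to path matrices, and replaces $c(v)$ by $R_vc(v)R_{\ii(v)}^t$. So we may bring the matrices $c(v)$ to the following normal forms.
\begin{enumerate}
\item[$\bullet$] A rectangular matrix becomes an identity matrix bordered by zero rows or by zero columns. This leaves $|w_v-w_{\ii(v)}|$ free columns, all at one of the two vertices.

\item[$\bullet$] An alternating matrix becomes a direct sum of blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, with one more block $(0)$ if $w_v$ is odd.

\item[$\bullet$] A symmetric matrix becomes a direct sum of blocks $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, with one more block $(1)$ if $w_v$ is odd.
\end{enumerate}
For the last item, recall that over an algebraically closed field any two invertible, non-alternating symmetric matrices of the same size are congruent (see~\cite{Albert} for characteristic $2$). An invertible symmetric matrix is non-alternating if its size is odd or if $\Char K\neq2$, and these are the only cases we use.

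The frame is now normal. Its free weight satisfies a) by~\eqref{eq_weight}, satisfies b) and c) by the first two items, and satisfies d) or d$'$) by the choice of parity.
\end{proof}

\section{Elimination of paired columns}\label{section_elimination}

Let $I_d\subset K[H]$ be the ideal spanned by the homogeneous polynomials of degree greater than $d$.

\begin{lemma}\label{lemma_elimination}
Let $C$ be a normal frame of free weight $\un{u}$, let $Z$ be a path matrix, and let $d\geq0$. Then
$$\pf(C+Z-Z^t)\equiv\psi\cdot\pf(J_{\un{u}}+Z_0-Z_0^t)\pmod{I_d},$$
where $Z_0$ is a path matrix of weight $\un{u}$ and $\psi$ is a polynomial in the elements $\si_k(X_\be)$ for closed paths $\be$.
\end{lemma}
\begin{proof}
Write $Z$ as a sum of terms. Call a term in position $(p,q)$ \emph{bad} if $p$ or $q$ is paired. Choose a bad term $\Theta$ of the least degree $r$. Replacing $\Theta$ by $-\Theta^t$ does not change $Z-Z^t$. So we may assume that $\Theta$ has the block $\la\hX_\be$ in a position $(p,q)$ with $q$ paired. The path $\be$ then goes from $v_{\bar q}$ to $v_p$.

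Let $N$ have the block $-\la\hX_\be C_{\bar qq}^{-1}=\pm\la X_\be$ in position $(p,\bar q)$ and zeros elsewhere. The only non-zero block of $C$ in the row $\bar q$ is $C_{\bar qq}$, and $q\neq\bar q$. Hence
$$NC=-\Theta,\qquad CN^t=\Theta^t,\qquad NCN^t=0.$$
For $U=E+N$ we obtain
$$U(C+Z-Z^t)U^t=C+Z'-(Z')^t,\qquad Z'=Z-\Theta+NZ+ZN^t+NZN^t.$$
If $\ga$ is a path with head $v_{\bar q}$, then $X_\be\hX_\ga=\hX_{\ga\be}$. So multiplication by $N$ on the left takes a term to zero or to a term whose degree is larger by $r$. By transposition, the same holds for multiplication by $N^t$ on the right. Thus $Z'$ is obtained from $Z$ by deleting $\Theta$ and adding terms of degree greater than $r$.

This operation multiplies the pfaffian by $\det U$. If $p\neq\bar q$, then $\det U=1$. If $p=\bar q$, then $\be$ is closed and
$$\det U=\det(E\pm\la X_\be)=1+\sum_{k\geq1}(\pm\la)^k\si_k(X_\be).$$
By the geometric series, this element has an inverse modulo $I_d$ that is a polynomial in the $\si_k(X_\be)$.

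Each operation removes one bad term of the least degree and creates only terms of higher degree. After finitely many operations all bad terms have degree greater than $d$, and modulo $I_d$ they can be dropped. The matrix is then the direct sum of a matrix $J_{\un{u}}+Z_0-Z_0^t$ on the free columns and of the part of $C$ on the paired columns. The latter has pfaffian $\pm1$.
\end{proof}

\section{Proof of Theorems~\ref{theo_main} and~\ref{theo_char2}}\label{section_proof}

We may assume that $K$ is algebraically closed. Indeed, since $K$ is infinite, $G$ is Zariski dense in the corresponding group over the algebraic closure (see~\cite[18.3]{Borel}, and note that both components of $O(n)$ have points over $K$). So forming invariants commutes with this extension of the field, and the proposed generators are defined over $K$.

Let $\mathcal{A}$ be the algebra generated by the elements listed in the theorem under consideration. By Lemma~\ref{lemma_invariants} it is a graded subalgebra of $K[H]^G$. It contains $\pf(J_{\un{u}}+Z_0-Z_0^t)$ for every path matrix $Z_0$ whose weight $\un{u}$ satisfies the conditions of that theorem, because this pfaffian is a value of a polynomial~\eqref{eq_generators}. For Theorem~\ref{theo_main} we use here Lemma~\ref{lemma_bpf}.

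Let $f$ be a homogeneous invariant of degree $d$. By Lemmas~\ref{lemma_normal} and~\ref{lemma_elimination}, $f$ is congruent modulo $I_d$ to an element of $\mathcal{A}$. Then $f$ is the component of degree $d$ of that element, and so $f\in\mathcal{A}$. \qed

\end{document}
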